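\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\KL}{KL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\asname}{}
\newtheorem*{asinner}{\asname}
\newenvironment{as}[2]{\renewcommand{\asname}{Assumption #1}\begin{asinner}[#2]}{\end{asinner}}
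\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp Scaling in the Nonlocal Approximation of Nonlinear Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Craig, Jacobs, and Turanova approximate a general nonlinear diffusion equation by a nonlocal equation with two small parameters: a mollification length $\ep$ and a regularization $\delta$ of the internal energy density. Their convergence theorem requires $\delta\gg\ep$. We prove that, for the Gaussian mollifier, convergence holds for every energy in their class with no relation between the parameters. For a general mollifier, $\delta\gg\ep^2$ suffices under a mild condition on the energy at large densities. This range is sharp: in every dimension $d\ge2$ there are radially decreasing mollifiers for which the approximation of height constrained transport can have the wrong limit whenever $\delta=O(\ep^2)$. We also obtain convergence of the associated particle method with polynomially many randomly initialized particles.
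\end{abstract}

\section{Introduction}

Many diffusion equations can be written in terms of a convex \emph{internal energy density} $f$ and a velocity $v$ as
\begin{equation}\tag{PDE}\label{PDE}
\partial_t\rho=\Delta f^*(p)+\nabla\cdot(\rho v),\qquad p\in\partial f(\rho),\qquad \rho(0)=\rho^0 .
\end{equation}
The choice $f(a)=a\log a-a$ gives the heat equation. The choice $f(a)=a^m/(m-1)$ gives the porous medium equation if $m>1$ and fast diffusion if $\frac d{d+2}<m<1$. Nonsmooth energies give sandpile models, $f(a)=a(\log a)_+$, and height constrained transport, $f=\iota_{[0,1]}$, where $f$ vanishes on $[0,1]$ and is infinite elsewhere.

Craig, Jacobs, and Turanova \cite{CJT} found a nonlocal approximation, and hence a deterministic particle method, that covers all of these equations. Fix a mollifier $\vp_\ep=\ep^{-d}\vp(\cdot/\ep)$ and a parameter $\delta=\delta(\ep)\in(0,1]$ that tends to zero with $\ep\in(0,1)$. Let ${}^\delta f(a)=\inf_b\{f(b)+|a-b|^2/(2\delta)\}$, and set
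\[
f_\ep(a)=\frac\delta2a^2+{}^\delta f(a)-{}^\delta f(0)\quad(a\ge0),\qquad \F_\ep(\rho)=\int f_\ep(\vp_\ep*\rho),
\]
with $f_\ep=+\infty$ on $(-\infty,0)$. Their approximation is
\begin{equation}\tag{${\rm PDE}_\ep$}\label{PDEe}
\partial_t\rho_\ep=\nabla\cdot\big(\rho_\ep(\nabla p_\ep+v_\ep)\big),\qquad p_\ep=\vp_\ep*f_\ep'(\vp_\ep*\rho_\ep),\qquad\rho_\ep(0)=\rho^0_\ep .
\end{equation}
For mollifiers with $\vp(x)\le C|x|^{-r}$, they prove \cite[Theorem 1.4]{CJT} that a subsequence of $\rho_\ep$ converges to a solution of \eqref{PDE}, provided
\begin{equation}\label{old}
\ep^{\theta(r-d)/r}\,\delta^{-(r-\theta)/r}\to0\qquad\text{for some }\theta\in(0,1).
\end{equation}
Since $\theta(r-d)<r-\theta$, this forces $\ep/\delta\to0$. In other words, the energy must be perturbed by much more than the mollification length.

We ask what relation between $\ep$ and $\delta$ is really needed. The answer depends on the mollifier.
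\begin{itemize}
\item For the Gaussian, no relation is needed, whatever the energy.
\item For any mollifier, $\ep^2/\delta\to0$ is enough for a class of energies containing all the examples above.
\item For some radially decreasing mollifiers, $\ep^2/\delta\to0$ is also necessary for height constrained transport.
\end{itemize}

\subsection{Main results}

We work under the following assumptions from \cite{CJT}. We write $\F(\rho)=\int f(\rho)$, $\cS(\rho)=\int\rho\log\rho$, and $M_2(\rho)=\int|x|^2d\rho$.

\begin{as}{E}{Energy density}
The function $f:\R\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, $f(0)=0$, and $\dom f$ is a subset of $[0,\infty)$ with nonempty interior. There is an increasing concave $H$ with $H(0)=0$ such that $\F(\rho)\ge-H\big(\int(1+|x|^2)\rho\big)$ for all nonnegative $\rho\in L^1(\Rd)$ with finite second moment.
\end{as}

\begin{as}{V}{Velocity field}
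We have $v\in L^1_\loc([0,\infty);W^{1,1}_\loc(\Rd))$, and
\[
\nu[v](t):=\Big\|\frac{|v(t,x)|^2+(\nabla\cdot v(t,x))_+}{1+|x|^2}\Big\|_{L^\infty(\Rd)}\quad\text{belongs to }L^1_\loc([0,\infty)).
\]
\end{as}

\begin{as}{M}{Mollifier}
The function $\vp\in C^2(\Rd)$ is an even probability density with $\vp,\nabla\vp,D^2\vp\in L^1\cap L^\infty$, and $\vp(x)\le C|x|^{-r}$ for some $r>d+2$.\footnote{The assumption in \cite{CJT} is stated with $r>\max\{d,2\}$, but the proof there also uses $r>d+2$, to bound the second moment of $\vp_\ep*\rho_\ep$; see \cite[Lemma 3.4(ix)]{CJT}. Numbering refers to the arXiv version.}
\end{as}

\begin{as}{I}{Initial data}
The datum $\rho^0\in\cP_2(\Rd)$ is a density with $\F(\rho^0)+\cS(\rho^0)<\infty$.
\end{as}

\begin{defn}[Well-prepared]\label{wp}
Data $\rho^0_\ep\in\cP_2(\Rd)\cap C_c^\infty(\Rd)$ and $v_\ep\in C^\infty_c([0,\infty)\times\Rd)$ are \emph{well-prepared} if $\rho^0_\ep\to\rho^0$ in $W_2$, $v_\ep\to v$ in $L^1_\loc$, and, for every $T>0$,
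\[
\sup_\ep\Big(\F_\ep(\rho_\ep^0)+\cS(\rho^0_\ep)+M_2(\rho^0_\ep)+\int_0^T\nu[v_\ep]\,dt\Big)<\infty .
\]
\end{defn}

Such data exist \cite[Lemma A.3]{CJT}. Each of the four terms is separately bounded above, because $M_2(\rho^0_\ep)$ converges and controls the first two from below. Our notion of solution is also that of \cite{CJT}.

\begin{defn}[Solution]\label{sol}
A curve $\rho\in AC^2_\loc([0,\infty);\cP_2(\Rd))$ with $\rho(0)=\rho^0$ \emph{solves} \eqref{PDE} if it has a density for a.e.\ $t$ and there is a measurable $p$ with values in $[-\infty,\infty)$ such that $f^*(p)\in L^1_\loc([0,\infty);W^{1,1}(\Rd))$, the equation holds in distributions, and $\rho p=f(\rho)+f^*(p)$ a.e. Here $f^*(-\infty)=0$ and $0\cdot(-\infty)=0$. Solutions on $[0,T]$ are defined likewise.
\end{defn}

For a general mollifier, the relevant parameter is the \emph{stiffness} of the regularized energy,
\[
\Lambda_\ep:=1+\operatorname*{ess\,sup}_{a>0}\frac{a f_\ep''(a)}{1+f_\ep'(a)_+}.
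\]
It is always $O(\delta^{-2})$. It is $O(\delta^{-1})$ under the following condition, which concerns only large densities and holds in all the examples above.

\begin{as}{G}{Large densities}
Either $\liminf_{a\to\infty}f(a)/a^2>0$, as happens when $\dom f$ is bounded, or $f$ is finite and $C^2$ on some interval $(A,\infty)$, $A\ge0$, with $af''(a)\le C(1+f'(a)_+)$ there.
\end{as}

\begin{thm}[Convergence]\label{main}
Let Assumptions E, V, M, and I hold, and let $\rho_\ep$ solve \eqref{PDEe} with well-prepared data. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\vp(x)=(2\pi)^{-d/2}e^{-|x|^2/2}$, and $\delta(\ep)\to0$ at an arbitrary rate;
\item $\ep^2\Lambda_\ep\to0$;
\item $\ep^{(d+2)/(d+1)}/\delta\to0$.
\end{enumerate}
Then every sequence $\ep\to0$ has a subsequence along which $\rho_\ep$ converges to a solution $\rho$ of \eqref{PDE}. The convergence holds in $W_1$, locally uniformly in time, and weakly in $L^1(\Rd)$ at every time.

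Condition (b) holds whenever $f$ satisfies Assumption G and $\ep^2/\delta\to0$. For the heat and porous medium equations, it holds for every choice of $\delta(\ep)$.
\end{thm}

Each of (b) and (c) is strictly weaker than \eqref{old}. Fast diffusion also needs no condition on $\delta$ if $r>d+2+2/m$; see Remark \ref{fde}.

Our second result shows that the exponent $2$ is optimal and that (a) does not extend to all mollifiers. The obstruction is a simple zero of the Fourier transform.

\begin{as}{Z}{Fourier zero}
The mollifier is compactly supported and even in $x_1$, and $\phi(s):=\int\vp(z)\cos(sz_1)\,dz$ vanishes at some $\omega>0$. Set $c_n=\phi(n\omega)$ if this number is nonzero, and $c_n=\phi'(n\omega)$ otherwise. There is $c\in(0,1)$ with $|c_n|\ge c^n$ for all $n\ge1$.
\end{as}

Every radial $C_c^\infty$ mollifier whose Fourier transform changes sign is a $C^2$ limit of mollifiers satisfying Assumptions M and Z, and there are radially decreasing examples (Lemma \ref{exZ}).

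\begin{thm}[Sharpness]\label{sharp}
Let $d\ge2$ and $f=\iota_{[0,1]}$, and let $\vp$ satisfy Assumptions M and Z. Suppose $\delta/\ep^2$ is bounded along a sequence $\ep\to0$. Then there are $\rho^0\in C_c^\infty(\Rd)$ satisfying Assumption I, a time independent $v\in C_c^\infty(\Rd;\Rd)$, and well-prepared data along this sequence, such that $\rho_\ep(t)\to\rho^0$ in $W_2$ for all $t\geq0$, but the constant curve $\rho^0$ does not solve \eqref{PDE}. The densities $\rho_\ep^0$ are uniformly bounded, and the velocities are uniformly Lipschitz, with $|v_\ep-v|\le C\ep$ for $t\le1/\ep$.
\end{thm}

For this energy and these mollifiers, the conclusion of Theorem \ref{main} therefore holds for all data \emph{if and only if} $\ep^2/\delta\to0$.

Finally, we consider particles. If the initial datum is an empirical measure, the solution of \eqref{PDEe} is $\hat\rho_\ep(t)=\frac1N\sum_{i=1}^N\delta_{X_i(t)}$, where $\dot X_i=-(\nabla p_\ep+v_\ep)(t,X_i)$ and $p_\ep$ is computed from $\hat\rho_\ep$. The initial accuracy required in \cite[Corollary 1.7]{CJT} forces $N$ to be exponentially large in $1/\ep$. With random initial positions, far fewer particles suffice.

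\begin{thm}[Particles]\label{part}
Let Assumptions E, V, M, and I hold, and fix $T>0$. Take well-prepared data with $v_\ep\to v$ in $L^1(0,T;L^\infty_\loc(\Rd))$, and let $X_1(0),\dots,X_N(0)$ be independent with law $\rho^0_\ep$, where $N=N(\ep)$. Suppose that $\ep^2\Lambda_\ep\to0$ and that either
\begin{enumerate}[(i)]
\item $f(a)/a\to\infty$ as $a\to\infty$, and $N\ep^d\delta/\Lambda_\ep\to\infty$; or
\item $N\ep^{d+2}\delta\ge1$.
\end{enumerate}
Then $\inf_\rho\sup_{t\le T}W_1(\hat\rho_\ep(t),\rho(t))\to0$ in probability, where $\rho$ ranges over the solutions of \eqref{PDE} on $[0,T]$.
\end{thm}

For every superlinear energy this covers the whole regime $N\ep^d\to\infty$, with the choice $\delta=\max\{\ep^{1/2},(N\ep^d)^{-1/4}\}$.

\begin{rem}[What remains open]
For a non-Gaussian mollifier and an energy that violates Assumption G, we do not know whether $\ep^2/\delta\to0$ suffices; there we have only (b) and (c). We do not prove sharpness when $d=1$. As in \cite{CJT}, we obtain no rate, and the passage to a subsequence can be dropped when \eqref{PDE} is known to have a unique solution.
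\end{rem}

\subsection{Strategy}

Write $\mu_\ep=\vp_\ep*\rho_\ep$, $q_\ep=f_\ep'(\mu_\ep)$, and $\zeta_\ep=f^*_\ep(q_\ep)$. As in \cite{CJT}, energy dissipation controls $\rho_\ep|\nabla p_\ep|^2$ and entropy dissipation controls $\nabla\mu_\ep\cdot\nabla q_\ep$. We must show that the \emph{mollifier exchange} error $\rho_\ep\nabla p_\ep-\nabla\zeta_\ep$ vanishes, and then identify the limit of $\zeta_\ep$.

We test the error against Lipschitz fields, rather than H\"older fields as in \cite{CJT}, and so gain a full power of $\ep$. The estimate involves $\int\zeta_\ep$, which we control by testing against the field $x$. Lipschitz test fields yield no fractional Sobolev bound on $\zeta_\ep$. We only learn that $\nabla\zeta_\ep$ is a bounded measure plus the divergence of a small one. Because $\zeta_\ep\ge0$, this still gives compactness in space, by a form of Allard's strong constancy lemma \cite{All}. Minty's monotonicity argument then identifies the limit.

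For the Gaussian, the identity $z\vp=-\nabla\vp$ bounds the leading part of the error by $\ep^2$ times the entropy dissipation, with no dependence on $f_\ep''$. This controls $\zeta_\ep$ only at scales much larger than $\ep$. At scale $\ep$ we use rigidity. A blow-up limit of $p_\ep$ is analytic, and its gradient vanishes on a set of positive measure. It is therefore constant, and so is the blow-up limit of $q_\ep$.

For Theorem \ref{sharp}, we let $\rho_\ep$ oscillate at a frequency that the mollifier removes. An oscillation of $\mu_\ep$ of size $\delta$ then suffices to produce an oscillation of $\nabla p_\ep$ of size one. We use it to hold the pattern in place while mass flows through it, as through a layered porous medium. The mobility across the layers is the harmonic mean of the density, as in the classical homogenization of laminates \cite{JKO}, whereas \eqref{PDE} predicts the arithmetic mean.

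\subsection{Related work}

Nonlocal approximation of the quadratic porous medium equation goes back to Oelschl\"ager \cite{Oel} and to Lions and Mas-Gallic \cite{LM}, who found the entropy estimate. Carrillo, Craig, and Patacchini \cite{CCP} introduced the blob method for diffusion, and Carrillo, Esposito, and Wu \cite{CEW} proved convergence of a nonlocal approximation for all $m>1$. Carrillo, Esposito, Skrzeczkowski, and Wu \cite{CESW} treat the heat and fast diffusion equations without a scaling relation, by using particular kernels or a different regularization. We borrow their use of the Cauchy--Schwarz inequality for kernels with tails. These works concern smooth energies. For the general class, \eqref{old} is the best earlier condition that we know, and we know of no earlier counterexample. Craig and Murphy \cite{CM} simulate a variant of the scheme, with Gaussian mollifiers, for several nonsmooth energies. Rates are known for the quadratic porous medium equation \cite{AZ,CGS} and for a different nonlocal transport model \cite{ABPR}.

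The closest work to Theorem \ref{part} is that of Kim and Park \cite{KP}. Using a modulated free energy, they reach the regime $N\ep^d\to\infty$ for $m\ge2$ and for the height constraint, along suitably chosen sequences of viscosities, exponents, and data. For fixed positive viscosity they also obtain rates. The $N$-particle entropy and the error $(N\ep^{d+2})^{-1}$ that we use already appear in their dissipation estimate. Theorem \ref{part} adds general energies, including $m<2$, with no noise in the dynamics and explicit conditions on the parameters.

\subsection{Organization of Paper}

Section \ref{prelim} contains the convex analysis, and Section \ref{flow} the dissipation estimates. We prove Theorem \ref{main} in Section \ref{conv} and Theorem \ref{sharp} in Section \ref{fail}. The appendix constructs mollifiers satisfying Assumption Z and proves Theorem \ref{part}.

\section{Preliminaries}\label{prelim}

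\subsection{Notation}

Assumptions E, V, and M are in force throughout. Constants $C$ may depend on $d$, $f$, $\vp$, $T$, and the bounds in Definition \ref{wp}, but not on $\ep$ or $\delta$. Along a sequence $\ep_n\to0$ we write $f_n=f_{\ep_n}$, and similarly for other quantities. Let $\Omega_T=(0,T)\times\Rd$, and let $B_R$ be the ball of radius $R$ about the origin. We fix a smooth, radially decreasing probability density $\eta$ supported in $B_1$. For any kernel $\psi$ we write $\psi_h=h^{-d}\psi(\cdot/h)$. A family is \emph{uniformly integrable} if it is bounded in $L^1$ and has uniformly small integrals over sets of small measure. Convolution with probability densities preserves this property.

\subsection{Regularized internal energy density}

We recall from \cite[Chapter 12]{BC} that ${}^\delta f$ is convex with $\delta^{-1}$-Lipschitz derivative, that it increases to $f$ as $\delta\downarrow0$, and that
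\begin{equation}\label{prox}
u=({}^\delta f)'(a)\iff u\in\partial f(a-\delta u).
\end{equation}
Hence $\delta\le f_\ep''\le2/\delta$ a.e.\ on $(0,\infty)$, $f_\ep\to f$ pointwise, and $f_\ep\ge{}^\gamma f$ whenever $\delta\le\gamma$. We fix a Borel representative of $f_\ep''$ that satisfies these bounds, and the bound defining $\Lambda_\ep$, everywhere. We also fix $a_0\in(0,1]$ with $f(2a_0)<\infty$.

\begin{lem}[Uniform bounds]\label{fe}
\begin{enumerate}[(i)]
\item For every probability density $\mu$, we have $\int f_\ep(\mu)_-\le C(1+M_2(\mu))$.
\item For all $a>0$, we have $f_\ep'(a)\ge-C(1+a^{-2/(d+2)})$ and $\delta a\le C(1+f_\ep'(a)_+)$.
\item For $0\le a\le a_0$, we have $f_\ep'(a)\le C$ and $0\le f_\ep^*(f'_\ep(a))\le Ca^{d/(d+2)}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u<0$ in \eqref{prox}, then $a-\delta u>a$. By monotonicity of $\partial f$, it follows that $({}^\delta f)'\ge\min\{f',0\}$ a.e.\ on $(0,\infty)$, where $f'=+\infty$ outside $\dom f$. Let $a_*\in[0,\infty]$ be the point at which $f$ stops decreasing. Integrating gives
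\[
f_\ep(a)\ge f(\min\{a,a_*\}),
\]
and the right side is nonpositive. Assumption E, applied to $\min\{\mu,a_*\}$, now gives (i), since $H$ grows at most linearly.

Next, apply Assumption E to $a1_{B_R}$ with $a\le1$ and $R=a^{-1/(d+2)}$. This gives $f(a)\ge-Ca^{d/(d+2)}$ on $[0,1]$, so the same bound holds for $f_\ep$. Part (ii) follows from $f_\ep'(a)\ge f_\ep(a)/a$ for $a\le1$ and $f_\ep'(a)\ge f_\ep'(1)+\delta(a-1)$ for $a\ge1$.

Finally, $f_\ep(2a_0)\le 2+f(2a_0)-{}^1f(0)$, so $a_0f_\ep'(a_0)\le f_\ep(2a_0)-f_\ep(a_0)\le C$. Since $f_\ep^*(f_\ep'(a))=af_\ep'(a)-f_\ep(a)$, we obtain (iii).
\end{proof}

\begin{lem}[Stiffness]\label{stiff}
We always have $\Lambda_\ep\le C\delta^{-2}$. Under Assumption G, $\Lambda_\ep\le C\delta^{-1}$. For the heat and porous medium energies, $\Lambda_\ep\le C$.
\end{lem}

\begin{proof}
The first bound follows from $f_\ep''\le2/\delta$ and Lemma \ref{fe}(ii). If $\liminf f(a)/a^2>0$, then $f_\ep(a)\ge{}^1f(a)\ge ca^2-C$ for some $c>0$. Hence $f_\ep'(a)\ge ca-C$ for $a\ge1$, and $\Lambda_\ep\le C/\delta$.

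Now assume the second alternative in Assumption G. For $a>0$, let $u$ be as in \eqref{prox} and $b=a-\delta u$. Note that $u\le f_\ep'(a)$. Where $b>A$, we have $({}^\delta f)''(a)=f''(b)/(1+\delta f''(b))$, so
\[
af_\ep''(a)\le\delta a+bf''(b)+u_+\le C(1+f_\ep'(a)_+).
\]
Where $b\le A$, we have $u\le f'(A+1)$, so $a\le C$ and $af''_\ep(a)\le C/\delta$. For the heat and porous medium energies we may take $A=0$. The case $b=0$ then never occurs, because it would give $0<a/\delta\in\partial f(0)$.
\end{proof}

\subsection{Duality}

We express the duality relation through the set
\[
\Gamma=\{(a,f^*(b)):b\in\partial f(a)\}\cup\{(0,0)\}\subseteq[0,\infty)^2 .
\]
If $(\rho,\zeta)\in\Gamma$ a.e., define
\begin{equation}\label{pdef}
p=(f(\rho)+\zeta)/\rho\ \text{ on }\{\rho>0\},\qquad p=-\infty\ \text{ on }\{\rho=0\}.
\end{equation}
By the Fenchel--Young identity, $\zeta=f^*(p)$ and $\rho p=f(\rho)+f^*(p)$ a.e.

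\begin{lem}[Properties of $\Gamma$]\label{graph}
Let $\ep_n\to0$.
\begin{enumerate}[(i)]
\item A point $(a',c')\in[0,\infty)^2$ lies in $\Gamma$ if and only if $(a'-a)(c'-c)\ge0$ for all $(a,c)\in\Gamma$.
\item Suppose $a_n\to a$, $b_n\to b$, $u_n\ge f_n(a_n)$, $c_n\ge f_n^*(b_n)$, and $u_n+c_n\to ab$. Then $(a_n,c_n)$ converges to a point of $\Gamma$.
\item If $a_n\ge0$ and $(a_n,f_n^*(f_n'(a_n)))$ converges in $\R^2$, its limit lies in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $f^*$ is nondecreasing, with infimum $-f(0)=0$. This gives ``only if''. For $s\in\R$, write $s=a(s)+b(s)$ with $b(s)\in\partial f(a(s))$, using \eqref{prox} with $\delta=1$. The functions $a$ and $b$ are continuous. So is $c=f^*\circ b$, since a lower semicontinuous convex function on $\R$ is continuous on its domain. As $s\to-\infty$ we have $b\to-\infty$, so $c\to0$ and $a\le f^*(b+1)-f^*(b)\to0$. As $s\to\infty$ we have $a+c\ge a_0s-f(a_0)\to\infty$. Thus some $(a,c)\in\Gamma$ has $a+c=a'+c'$. For this point the hypothesis reads $-(a'-a)^2\ge0$, so $(a',c')=(a,c)$.

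(ii) The bound $f_n\ge{}^\gamma f$, for fixed $\gamma$ and large $n$, gives $\liminf u_n\ge f(a)$. The pointwise convergence of $f_n$ gives $\liminf c_n\ge f^*(b)$. Since $u_n+c_n\to ab\le f(a)+f^*(b)$, we must have $ab=f(a)+f^*(b)$ and $c_n\to f^*(b)$.

(iii) If $a_n\to0$, use Lemma \ref{fe}(iii). Otherwise $b_n=f_n'(a_n)$ is bounded below by Lemma \ref{fe}(ii), and bounded above because $a_0b_n\le f_n(a_0)+f_n^*(b_n)$. Apply (ii) along a subsequence.
\end{proof}

\section{Properties of the $\ep$ flow}\label{flow}

Given $\ep$ and $\rho\in\cP_2(\Rd)$, set
\[
\mu=\vp_\ep*\rho,\qquad q=f_\ep'(\mu),\qquad p=\vp_\ep*q,\qquad\zeta=f_\ep^*(q)=\mu q-f_\ep(\mu)\ge0.
\]
The functions $\mu$ and $q$ are bounded and Lipschitz, with $\nabla q=f_\ep''(\mu)\nabla\mu$ and $\nabla\zeta=\mu\nabla q$ a.e. For fixed $\ep$, the functions $|f_\ep(\mu)|$, $\zeta$, and $|\nabla\zeta|$ are bounded by a multiple of $\mu$. The following nonnegative quantities are therefore finite:
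\[
\cG=1+M_2(\rho)+\int|f_\ep(\mu)|,\qquad\cI=\int|\nabla p|^2d\rho,\qquad\cD=\int\nabla\mu\cdot\nabla q=-\int\Delta p\,d\rho,\qquad\cZ=\int\zeta.
\]
By \cite[Lemma 4.1]{CJT}, equation \eqref{PDEe} has a unique solution for every initial datum in $\cP_2(\Rd)$. It is transported by the bounded, spatially Lipschitz field $-(\nabla p+v_\ep)$. The next two lemmas are the dissipation estimates of \cite[Section 4]{CJT}. We prove the first because we need it for empirical measures.

\begin{lem}[Energy and moment bounds]\label{energy}
Let $v_\ep$ be as in Definition \ref{wp}. For any initial datum in $\cP_2(\Rd)$ and $s,t\in[0,T]$,
\[
\sup_{[0,T]}\cG+\int_0^T\cI\le C\,\cG(0),\qquad W_1(\rho_\ep(t),\rho_\ep(s))^2\le C\,\cG(0)|t-s|.
\]
Moreover, $\cG\le\F_\ep+C(1+M_2)$.
\end{lem}

\begin{proof}
Since $M_2(\mu)\le M_2(\rho)+C$, Lemma \ref{fe}(i) gives a constant $C_0$ such that $Y=\F_\ep+C_0(1+M_2)$ satisfies $\cG\le Y\le C\cG$. The derivative $\partial_t\mu=\nabla\vp_\ep*((\nabla p+v_\ep)\rho_\ep)$ is bounded in $L^1(\Rd)$ and $q$ is bounded, so we may differentiate under the integral:
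\[
Y'=-\int(\nabla p+2C_0x)\cdot(\nabla p+v_\ep)\,d\rho_\ep\le-\tfrac12\cI+C(1+\nu[v_\ep])Y.
\]
Gronwall's inequality gives the first bound. The second follows from it, since the left side is at most $|t-s|\int_0^T\!\int|\nabla p+v_\ep|^2d\rho_\ep$.
\end{proof}

\begin{lem}[{Entropy dissipation, \cite[Proposition 4.4]{CJT}}]\label{entropy}
For well-prepared data,
\[
\sup_{[0,T]}\int\rho_\ep|\log\rho_\ep|+\int_0^T\cD\le C.
\]
\end{lem}

This estimate uses no relation between $\ep$ and $\delta$. It follows from the identity $\frac d{dt}\cS(\rho_\ep)=-\cD+\int\rho_\ep\nabla\cdot v_\ep$, Lemma \ref{energy}, and the bound $\int\rho(\log\rho)_-\le C(1+M_2(\rho))$.

\section{Convergence Proof}\label{conv}

\subsection{Mollifier exchange}

In this subsection $\ep$ and $\rho\in\cP_2(\Rd)$ are fixed. For a Lipschitz, possibly unbounded, vector field $\xi$, the evenness of $\vp$ gives
\begin{equation}\label{R}
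\cR(\xi):=\int\xi\cdot\nabla p\,d\rho+\int\zeta\,\nabla\cdot\xi=\iint\nabla q(x)\cdot\big(\xi(y)-\xi(x)\big)\vp_\ep(x-y)\,d\rho(y)\,dx.
\end{equation}
Taking $\xi(x)=x$, we obtain
\begin{equation}\label{virial}
d\,\cZ\le\cR(x)+(\cG\cI)^{1/2}.
\end{equation}
Let $\mu^{(k)}=(|\cdot|^k\vp)_\ep*\rho$. With the operator norm on matrices, \eqref{R} gives
\begin{equation}\label{sigma}
|\cR(\xi)|\le\sigma\|\nabla\xi\|_\infty,\qquad\text{where}\quad\sigma:=\ep\int|\nabla q|\,\mu^{(1)}.
\end{equation}
The function $\mu^{(k)}$ need not be bounded by a multiple of $\mu$. The following lemma takes the place of such a bound.

\begin{lem}[Tails of the mollifier]\label{tail}
If $0\le k<r-d$, then $\|\mu^{(k)}\|_2\le C\|\mu\|_2$ and $\int(1+q_+)\mu^{(k)}\le C(\cG+\cZ)$.
\end{lem}

\begin{proof}
The kernel $\psi(z)=(1+|z|)^{k-r}$ is integrable, and $\psi(z-y)\ge\psi(z)\psi(y)$. Hence $|z|^k\vp\le C\psi\le C\psi*\vp$, and so $\mu^{(k)}\le C\psi_\ep*\mu$. This gives the first bound.

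The function $g(a)=\int_0^a(f_\ep')_+$ is convex, so
\[
q_+(x)\big(\mu(x-y)-\mu(x)\big)\le g(\mu(x-y))-g(\mu(x)).
\]
The right side has integral zero in $x$. Integrating also against $\psi_\ep(y)\,dy$, we find $\int q_+\mu^{(k)}\le C\int q_+\mu$. Finally, $q_+\mu\le\zeta+|f_\ep(\mu)|$.
\end{proof}

\begin{prop}[General mollifiers]\label{exch}
We have
\begin{align}
\sigma&\le C\ep^2\Lambda_\ep\cD+C(\ep^2\Lambda_\ep\cD)^{1/2}(\cG+\cI)^{1/2},\label{s1}\\
\sigma&\le C\ep\,(\cD/\delta)^{(d+1)/(d+2)}.\label{s2}
\end{align}
\end{prop}

\begin{proof}
We have $|\nabla q|^2=f_\ep''(\mu)\nabla\mu\cdot\nabla q$ and, by the Cauchy--Schwarz inequality, $(\mu^{(1)})^2\le\mu\,\mu^{(2)}$. By Lemma \ref{tail},
\begin{equation}\label{s3}
\sigma^2\le\ep^2\cD\int f_\ep''(\mu)(\mu^{(1)})^2\le\ep^2\Lambda_\ep\cD\int(1+q_+)\mu^{(2)}\le C\ep^2\Lambda_\ep\cD\,(\cG+\cZ).
\end{equation}
By \eqref{virial} and \eqref{sigma}, $\cZ\le\sigma+\cG+\cI$. Solving the resulting quadratic inequality for $\sigma$ gives \eqref{s1}.

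Next, $\|\nabla q\|_2^2\le2\cD/\delta$ and $\|\nabla\mu\|_2^2\le\cD/\delta$. Lemma \ref{tail} and Nash's inequality give $\|\mu^{(1)}\|_2\le C\|\nabla\mu\|_2^{d/(d+2)}$. Thus \eqref{s2} follows from $\sigma\le\ep\|\nabla q\|_2\|\mu^{(1)}\|_2$.
\end{proof}

\begin{rem}[Fast diffusion]\label{fde}
Let $f(a)=a^m/(m-1)$ with $\frac d{d+2}<m<1$, and suppose $r>d+2+2/m$. Then $u<0$ in \eqref{prox}, so $f_\ep''(a)\le\delta+f''(a-\delta u)\le\delta+a^{m-2}$. H\"older's inequality gives $(\mu^{(1)})^2\le\mu^{2-m}(\mu^{(2/m)})^m$, and also $\int g^m\le C(\int(1+|x|^2)g)^m$ for $g\ge0$. With Lemma \ref{fe}(ii), we obtain
\[
\int f_\ep''(\mu)(\mu^{(1)})^2\le C\delta\int\mu^2+\int(\mu^{(2/m)})^m\le C(\cG+\cZ).
\]
Thus \eqref{s1} holds with $\Lambda_\ep$ replaced by $1$, and the proof of Theorem \ref{main}(b) applies for every $\delta(\ep)$.
\end{rem}

\begin{prop}[Gaussian mollifier]\label{gauss}
If $\vp$ is the Gaussian, then $\cR(x)=\ep^2\cD$, and for all $\xi\in C_c^\infty(B_R;\Rd)$,
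\[
|\cR(\xi)|\le\ep^2\cD\,\|\nabla\xi\|_\infty+C_R\,\ep\,(\cG+\cZ)\|D^2\xi\|_\infty.
\]
\end{prop}

\begin{proof}
Since $(y-x)\vp_\ep(x-y)=\ep^2\nabla\vp_\ep(x-y)$, we can write
\begin{gather*}
\cR(\xi)=\ep^2\int\nabla q\cdot(\nabla\xi\,\nabla\mu)+\int\nabla q\cdot W,\\
W(x)=\int\big[\xi(y)-\xi(x)-\nabla\xi(x)(y-x)\big]\vp_\ep(x-y)\,d\rho(y).
\end{gather*}
For $\xi(x)=x$ we have $W=0$, which gives the first claim. In general, $|\nabla q||\nabla\mu|=\nabla q\cdot\nabla\mu$, so the first term is at most $\ep^2\cD\|\nabla\xi\|_\infty$ in absolute value. The second term equals $-\int q\,\nabla\cdot W$.

The bracket in $W$ is bounded by $C\|D^2\xi\|_\infty|x-y|^2$, and its $x$-derivative by $C\|D^2\xi\|_\infty|x-y|$. Both vanish unless $x$ or $y$ lies in $B_R$. Therefore $|\nabla\cdot W|\le C\ep\|D^2\xi\|_\infty w_1$, where
\[
w_j(x)=\int\Big(1+\frac{|x-y|^3}{\ep^3}\Big)^j1_{\{\min(|x|,|y|)<R\}}\,\vp_\ep(x-y)\,d\rho(y).
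\]
Lemma \ref{tail} applies for every $k$ and gives $\int(1+q_+)w_1\le C(\cG+\cZ)$.

For the negative part of $q$, let $s=d/(d+2)$. H\"older's inequality gives $w_1\le\mu^{1-s}(w_{1/s})^s$, so Lemma \ref{fe}(ii) gives $q_-w_1\le Cw_1+C(w_{1/s})^s$. In the integral defining $w_j$ we have $|x|\le R+|x-y|$, so $\int e^{|x|}w_{1/s}\le C_R$. Another use of H\"older's inequality gives $\int(w_{1/s})^s\le C_R$, which completes the proof.
\end{proof}

\subsection{Compactness properties}

The next lemma is a quantitative form of Allard's strong constancy lemma \cite{All}. Its proof combines a weak type estimate with positivity, as in the work of De Philippis and Rindler \cite{DPR}.

\begin{lem}[Compactness in space]\label{allard}
Let $0\le z\in L^1(\Rd)$, and suppose that
\[
\Big|\int z\,\nabla\cdot\xi\Big|\le A\|\xi\|_\infty+\tau\|\nabla\xi\|_\infty\qquad\text{for all }\xi\in C_c^\infty(B_{R+2};\Rd).
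\]
Then, for $0<h<1$,
\[
\|z-\eta_h*z\|_{L^1(B_R)}\le C_R\Big(h\,(A+\tau+\|z\|_1)+h^{-d/2}(\tau\|z\|_1)^{1/2}\Big).
\]
\end{lem}

\begin{proof}
Let $u=\chi z$, where $\chi\in C_c^\infty(B_{R+2};[0,1])$ equals $1$ on $B_{R+1}$. It suffices to bound $\|u-\eta_h*u\|_1$. The function $u$ satisfies the hypothesis for all $\xi\in C^\infty_c(\Rd;\Rd)$, with $A$ replaced by $A'=C(A+\tau+\|z\|_1)$. By the Hahn--Banach and Riesz theorems, $\nabla u=F+\nabla\cdot E$, where $F$ and $E$ are vector and matrix valued measures with total variations at most $A'$ and $C\tau$. After mollifying at an arbitrarily small scale, we may assume that $u\in C_c^\infty(B_{R+3})$ and $F,E\in L^1\cap H^1$.

Let $\mathcal N$ be the fundamental solution of $\Delta$, and let $K_h=\nabla\mathcal N-\eta_h*\nabla\mathcal N$. By the mean value property $K_h$ vanishes outside $B_h$, and by scaling $\|K_h\|_1=Ch$. We have
\[
u-\eta_h*u=K_h*\nabla u=K_h*F+w,\qquad w=\sum_{i,j}\partial_i\partial_j\Delta^{-1}(E_{ij}-\eta_h*E_{ij}).
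\]
The operators $\partial_i\partial_j\Delta^{-1}$ are of weak type $(1,1)$ \cite[Chapter II]{Stein}. Hence $|\{|w|>\lambda\}|\le C\tau/\lambda$ for all $\lambda>0$, which implies $\int_{B_{R+4}}|w|^{1/2}\le C_R\tau^{1/2}$.

Since $u\ge0$,
\[
(\eta_h*u-u)_+\le|K_h*F|+\min\{|w|,\eta_h*u\}\le|K_h*F|+\big(Ch^{-d}\|z\|_1|w|\big)^{1/2}1_{B_{R+4}}.
\]
The function $\eta_h*u-u$ has mean zero, so its $L^1$ norm is twice the integral of the left side. The result follows.
\end{proof}

Because of the second derivatives in Proposition \ref{gauss}, in the Gaussian case we can apply Lemma \ref{allard} only to averages of $\zeta_\ep$ over lengths much larger than $\ep$. We now show that such averages still satisfy the duality relation asymptotically.

\begin{lem}[Rigidity at scale $\ep$]\label{rigid}
Let $\vp$ be the Gaussian, let the data be well-prepared, and let $\ep_n\to0$. There are $\ell_n\to0$ with $\ell_n/\ep_n\to\infty$ such that
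\[
\dist\big((\eta_{\ell_n}*\mu_n,\eta_{\ell_n}*\zeta_n),\Gamma\big)\to0\quad\text{in measure on bounded subsets of }\Omega_T.
\]
\end{lem}

\begin{proof}
By a diagonal argument, it is enough to prove the convergence with $\ell_n=L\ep_n$, for each fixed $L$.

\emph{Step 1: Rescaling.} Given $(t,x)$, put $\tilde\rho_n(z)=\rho_n(t,x+\ep_nz)$, and define $\tilde\mu_n,\tilde q_n,\tilde p_n,\tilde\zeta_n$ in the same way. Then $\tilde\mu_n=\vp*\tilde\rho_n$ and $\tilde p_n=\vp*\tilde q_n$. Set
\[
U_n(t,x)=\int e^{-|z|}\big(\tilde\rho_n+\tilde\rho_n|\log\tilde\rho_n|+(\tilde q_n)_+\big)dz,\qquad V_n(t,x)=\int e^{-|z|}\tilde\rho_n|\nabla\tilde p_n|^2dz.
\]
By \eqref{virial}, Proposition \ref{gauss}, and Lemmas \ref{energy} and \ref{entropy}, we have $\int_0^T\cZ_n\le C$. By Lemma \ref{fe}(iii), $q_+\le C+a_0^{-1}(\zeta+|f_\ep(\mu)|)$. Hence
\[
\int_0^T\!\!\int_{B_R}U_n\le C_R,\qquad\int_{\Omega_T}V_n\le C\ep_n^2 .
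\]
So $U_n\le K$ and $V_n\le\ep_n$ on $(0,T)\times B_R$, outside a set of measure $C_R/K+C\ep_n$. As $K$ is arbitrary, it suffices to prove the following. For any subsequence and any points $(t_n,x_n)$ at which $U_n$ is bounded and $V_n\to0$, the pair $(\int\eta_L\tilde\mu_n,\int\eta_L\tilde\zeta_n)$ has a limit point in $\Gamma$.

\emph{Step 2: The blow-up limit.} By the Dunford--Pettis theorem, along a subsequence $\tilde\rho_n$ converges weakly in $L^1_\loc$ to a function $\tilde\rho$. The bound on $U_n$ controls the tails, so $\tilde\mu_n\to\tilde\mu=\vp*\tilde\rho$ locally uniformly. If $\tilde\rho=0$, the pair tends to $(0,0)$ by Lemma \ref{fe}(iii), and we are done.

Otherwise, there are $R_0$ and $c>0$ with $\tilde\mu_n(z)\ge c\,e^{-(|z|+R_0)^2/2}$ for large $n$. By Lemma \ref{fe}(ii),
\[
(\tilde q_n)_-(z)\le Ce^{(|z|+R_0)^2/(d+2)}.
\]
Since $\frac1{d+2}<\frac25$, the functions $e^{-2|z|^2/5}\tilde q_n$ are bounded in $L^1(\Rd)$. Along a subsequence they converge, in duality with $C_0(\Rd)$, to a finite measure, which we write as $e^{-2|z|^2/5}\tilde q$. Since $\frac25<\frac12$, it follows that $\tilde p_n\to\tilde p=\vp*\tilde q$ in $C^1_\loc$, and that $\tilde p$ extends to an entire function on $\mathbb C^d$.

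\emph{Step 3: The limit is constant.} Because $V_n\to0$, we have $\tilde\rho|\nabla\tilde p|^2=0$ a.e. The analytic function $\nabla\tilde p$ thus vanishes on a set of positive Lebesgue measure, so $\tilde p$ is a constant $b$. This means that
\[
\int e^{w\cdot z}\vp(z)\,\big(d\tilde q(z)-b\,dz\big)=0\qquad\text{for all }w\in\mathbb C^d .
\]
Taking $w$ imaginary, the uniqueness of Fourier transforms gives $\tilde q=b\,dz$.

\emph{Step 4: Duality.} Let $a_n=\int\eta_L\tilde\mu_n$ and $b_n=\int\eta_L\tilde q_n$, so that $a_n\to a:=\int\eta_L\tilde\mu$ and $b_n\to b$. By Jensen's inequality,
\[
u_n:=\int\eta_Lf_n(\tilde\mu_n)\ge f_n(a_n),\qquad c_n:=\int\eta_L\tilde\zeta_n\ge f_n^*(b_n).
\]
Moreover, $u_n+c_n=\int\eta_L\tilde\mu_n\tilde q_n\to ab$, because $\tilde\mu_n$ converges locally uniformly. Lemma \ref{graph}(ii) completes the proof.
\end{proof}

\subsection{Identifying the limit}

We state the next result so that it also applies to empirical measures.

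\begin{prop}[Convergence criterion]\label{crit}
Let $\ep_n\to0$, let $v_n$ be as in Definition \ref{wp}, and let $\rho_n$ solve \eqref{PDEe} with $\ep=\ep_n$ and $\sup_n\cG_n(0)<\infty$. Suppose that $\rho_n\to\rho$ in $W_1$ uniformly on $[0,T]$, that $\{\mu_n\}$ is uniformly integrable on $\Omega_T$, and that $v_n\rho_n\to v\rho$ in distributions. Assume either that
\begin{enumerate}[(A)]
\item $\int_0^T\sigma_n\to0$, or that
\item $\vp$ is the Gaussian and the data are well-prepared.
\end{enumerate}
Then $\rho$ solves \eqref{PDE} on $[0,T]$, with initial datum $\rho(0)$.
\end{prop}

\begin{proof}
\emph{Step 1: Common properties of the two cases.} In case (A), let $(m_n,z_n)=(\mu_n,\zeta_n)$. In case (B), let $(m_n,z_n)=(\eta_{\ell_n}*\mu_n,\eta_{\ell_n}*\zeta_n)$, as in Lemma \ref{rigid}. In both cases $\{m_n\}$ is uniformly integrable and $\sup_tW_1(m_n,\rho)\to0$. In particular, $\rho\in L^1(\Omega_T)$. We also have the following.
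\begin{enumerate}[(1)]
\item The functions $\cZ_n(t)=\|z_n(t)\|_1$ are uniformly integrable on $(0,T)$. Indeed, the first term on the right of \eqref{virial} tends to zero in $L^1(0,T)$, and the second is bounded in $L^2(0,T)$.
\item The distance $d_n=\dist((m_n,z_n),\Gamma)$ tends to zero in measure on bounded sets. In case (B) this is Lemma \ref{rigid}. In case (A), Lemma \ref{graph}(iii) gives uniform convergence on $\{m_n+z_n\le K\}$, whose complement has measure at most $C/K$.
\item For each $R$ there are $\tau_n\to0$ in $L^1(0,T)$ such that, for all $\xi\in C_c^\infty(B_R;\Rd)$,
\[
\Big|\int z_n(t)\,\nabla\cdot\xi\Big|\le\cI_n(t)^{1/2}\|\xi\|_\infty+\tau_n(t)\|\nabla\xi\|_\infty.
\]
In case (A), take $\tau_n=\sigma_n$. In case (B), apply Proposition \ref{gauss} to $\eta_{\ell_n}*\xi$ and take $\tau_n=\ep_n^2\cD_n+C_R(\ep_n/\ell_n)(\cG_n+\cZ_n)$.
\end{enumerate}

\emph{Step 2: Compactness.} Let $\Omega=(0,T)\times B_R$. Integrating Lemma \ref{allard} in time and using (1) and (3), we obtain
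\begin{equation}\label{cpt}
\lim_{h\to0}\limsup_{n\to\infty}\|z_n-\eta_h*z_n\|_{L^1(\Omega)}=0.
\end{equation}
Since $\eta_h*z_n\le C_h\cZ_n(t)$, it follows from (1) and \eqref{cpt} that $\{z_n\}$ is uniformly integrable on $\Omega$. Along a subsequence, $z_n$ converges weakly in $L^1(\Omega)$, for every $R$, to a nonnegative $\zeta\in L^1(\Omega_T)$. In both cases, $\zeta_n\to\zeta$ in distributions.

\emph{Step 3: The duality relation.} Fix $(a,c)\in\Gamma$ and $k>0$. Let $\Theta_k(s)=\max\{-k,\min\{s,k\}\}$ and $g_n=\Theta_k(z_n-c)$. By the monotonicity of $\Gamma$,
\[
\big((m_n-a)g_n\big)_-\le\min\big\{d_n(k+|m_n-a|),\ k|m_n-a|\big\}.
\]
By (2) and Vitali's theorem, the right side tends to zero in $L^1(\Omega)$.

We claim that $\int\psi(m_n-\rho)g_n\to0$ for every $\psi\in C_c^\infty(\Omega)$. Let $g_n^h=\Theta_k(\eta_h*z_n-c)$. At each time, $\psi g_n^h$ has Lipschitz constant at most $C_{h,k,\psi}(1+\cZ_n)$. Hence
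\[
\Big|\int\psi(m_n-\rho)g_n^h\Big|\le C_{h,k,\psi}\sup_tW_1(m_n,\rho)\to0.
\]
The difference $g_n-g_n^h$ is bounded by $2k$ and is small in measure by \eqref{cpt}. Since $m_n+\rho$ is uniformly integrable, the claim follows on sending $n\to\infty$ and then $h\to0$.

Let $\bar g_k$ be a weak-$*$ limit point of $g_n$ in $L^\infty(\Omega)$. The last two paragraphs show that $(\rho-a)\bar g_k\ge0$ a.e. By the uniform integrability of $z_n$, we have $\bar g_k\to\zeta-c$ in $L^1(\Omega)$ as $k\to\infty$. Thus $(\rho-a)(\zeta-c)\ge0$ a.e. We apply this to a countable dense subset of $\Gamma$. Lemma \ref{graph}(i) then gives $(\rho,\zeta)\in\Gamma$ a.e., and \eqref{pdef} provides the pressure.

\emph{Step 4: The equation.} Let $\xi\in C_c^\infty(\Omega_T;\Rd)$. By \eqref{sigma} or Proposition \ref{gauss}, $\int_0^T|\cR_n(\xi(t))|\,dt\to0$. Therefore
\[
\int_0^T\!\!\int\xi\cdot\nabla p_n\,d\rho_n\,dt\to-\int_{\Omega_T}\zeta\,\nabla\cdot\xi ,
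\]
and we may pass to the limit in \eqref{PDEe} to obtain $\partial_t\rho=\Delta\zeta+\nabla\cdot(\rho v)$. Since $\int_0^T\cI_n\le C$, the limit above is bounded by $C\|\xi\|_{L^2(\rho)}$. Hence $\nabla\zeta=w\rho$ for some $w\in L^2(\rho\,dx\,dt)$, and $\zeta\in L^1(0,T;W^{1,1}(\Rd))$. Finally, $\rho$ is a narrowly continuous solution of the continuity equation with velocity $-(w+v)\in L^2(\rho\,dx\,dt)$. Such curves lie in $AC^2([0,T];\cP_2(\Rd))$ by \cite[Theorem 8.3.1]{AGS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{energy} and the Arzel\`a--Ascoli theorem, a subsequence $\rho_n$ converges in $W_1$, locally uniformly in time, to a curve $\rho$ with $\rho(0)=\rho^0$. By Lemma \ref{entropy} and the moment bound, the convergence is also weak in $L^1(\Rd)$ at each time, and $\{\rho_n\}$ and $\{\mu_n\}$ are uniformly integrable on $\Omega_T$.

On $\Omega=(0,T)\times B_R$ we have $\int_\Omega|v_n-v|^2\rho_n\le C_R$. So, for every $\lambda>0$,
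\[
\int_\Omega|v_n-v|\rho_n\le\lambda T+C_R\Big(\int_{\Omega\cap\{|v_n-v|>\lambda\}}\rho_n\Big)^{1/2}.
\]
The last term tends to zero by uniform integrability. Also $v\rho_n\to v\rho$ in distributions, because $v\in L^2(0,T;L^\infty(B_R))$. Thus $v_n\rho_n\to v\rho$.

Under (b) or (c), Proposition \ref{exch} and Lemmas \ref{energy} and \ref{entropy} give case (A) of Proposition \ref{crit}. Under (a) we are in case (B). Hence $\rho$ solves \eqref{PDE} on every interval $[0,T]$. The functions $\zeta$ obtained for different $T$ agree, since at a.e.\ time their difference is harmonic and integrable. The last assertions of the theorem follow from Lemma \ref{stiff}.
\end{proof}

\section{Failure of Convergence}\label{fail}

\begin{proof}[Proof of Theorem \ref{sharp}]
We construct stationary solutions of \eqref{PDEe}. Throughout, $\ep$ is small and belongs to the given sequence, so $\delta\le C\ep^2$. For $f=\iota_{[0,1]}$,
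\[
f_\ep'(a)=\delta a+\delta^{-1}(a-1)_+.
\]
We write $g=\cO(\ep)$ if $\|g\|_\infty\le C\ep$ and $\|\nabla g\|_\infty\le C$. This property is preserved under multiplication by uniformly bounded functions whose gradients are at most $C/\ep$.

\emph{Step 1: The profile.} Let $\alpha=c^2/4$, with $c$ from Assumption Z, and put
\[
u(x)=1+\alpha\cos(\omega x_1/\ep),\qquad E_n(x)=e^{in\omega x_1/\ep}.
\]
Since $\phi(\omega)=0$, we have $\vp_\ep*u=1$. Expanding in a geometric series, we find $1/u=\sum_{n\in\mathbb Z}\kappa_nE_n$, with real coefficients $\kappa_n=\kappa_{-n}$ that do not depend on $\ep$ and satisfy $|\kappa_n|\le2\alpha^{|n|}$. By Jensen's inequality, $\kappa_0>1$. For $n\ne0$, set
\[
\beta_n=\frac{\kappa_n}{in\omega\,c_{|n|}^2},\qquad\text{so that}\quad|\beta_n|\le C4^{-|n|}.
\]

For $A\in C_c^\infty(\Rd)$ we have $\vp_\ep*(AE_n)=E_nL_nA$, where $L_nA(x)=\int\vp(z)e^{-in\omega z_1}A(x-\ep z)\,dz$. By the symmetries of $\vp$, the integral $\int z_j\vp(z)e^{-isz_1}dz$ equals $i\phi'(s)$ for $j=1$ and vanishes for $j\ge2$. Taylor's formula gives, uniformly in $n$,
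\begin{equation}\label{taylor}
\big\|L_nA-\phi(n\omega)A+i\ep\phi'(n\omega)\partial_1A\big\|_{C^k}\le C_k\ep^2\|A\|_{C^{k+2}}.
\end{equation}

\emph{Step 2: The corrector.} Choose a small $R>0$ and $\rho^0\in C_c^\infty(\Rd;[0,1])$ with $\int\rho^0=1$ and $\rho^0=1$ on $B_{4R}$. Choose $\Psi\in C_c^\infty(B_R)$ with $\int\Psi=1$, and let $\Phi=\partial_1^2\Psi$. For $n\ne0$, define
\[
A_n=\begin{cases}\ep\beta_n\,\partial_1^2\partial_2\Psi&\text{if }\phi(n\omega)\ne0,\\-\ep^{-1}\beta_n\,\partial_2\Psi&\text{if }\phi(n\omega)=0.\end{cases}
\]
In both cases, \eqref{taylor} gives
\begin{equation}\label{An}
\|L_nA_n\|_\infty\le C|\beta_n|,\qquad\Big\|L_n^2A_n-\frac{\ep\kappa_n}{in\omega}\partial_2\Phi\Big\|_{C^2}\le C\ep^2|\beta_n|.
\end{equation}
Fix a constant $M$, independent of $\ep$, with $M\ge\sum_{n\ne0}\|L_nA_n\|_\infty$. Take $0\le Q\in C_c^\infty(B_{3R})$ with $Q=M$ on $B_{2R}$, and set
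\[
w=Q+\sum_{n\ne0}A_nE_n .
\]
The function $w$ is real and belongs to $C_c^\infty(B_{3R})$. By the choice of $M$, we have $0\le\vp_\ep*w\le C$. Since $|w|\le C/\ep$, $|\nabla w|\le C/\ep^2$, and $\delta\le C\ep^2$,
\begin{equation}\label{dw}
\delta w=\cO(\ep).
\end{equation}
Differentiating $\vp_\ep*\vp_\ep*w=\vp_\ep*\vp_\ep*Q+\sum_{n\ne0}E_nL_n^2A_n$ and using \eqref{An}, we find
\begin{equation}\label{gradw}
\nabla(\vp_\ep*\vp_\ep*w)=\nabla Q+\Big(\frac1u-\kappa_0\Big)\partial_2\Phi\,e_1+\cO(\ep).
\end{equation}

\emph{Step 3: The density and its pressure.} Fix a smooth probability density $\chi$ with compact support in $\{0<\rho^0<1\}$. Define
\[
\rho^0_\ep=(\rho^0+\lambda_\ep\chi)\,u+\delta w,
\]
where $\lambda_\ep$ is chosen so that the mass is one. Since $u\rightharpoonup1$, we have $\lambda_\ep\to0$, and so $0\le\rho^0+\lambda_\ep\chi\le1$. By \eqref{dw}, $\rho^0_\ep$ is nonnegative, and $\rho_\ep^0=u+\cO(\ep)\ge\frac12$ on $B_{4R}$.

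The function $\vp_\ep*((\rho^0+\lambda_\ep\chi)u)$ is at most $\vp_\ep*u=1$, with equality on the support of $\vp_\ep*w$. Hence $\mu_\ep=\vp_\ep*\rho_\ep^0$ satisfies $(\mu_\ep-1)_+=\delta\,\vp_\ep*w$ everywhere. The pressure associated with $\rho^0_\ep$ is therefore exactly
\[
p_\ep=\delta\,\vp_\ep*\mu_\ep+\vp_\ep*\vp_\ep*w\in C_c^\infty(\Rd).
\]
Since $\mu_\ep$ is bounded and $\delta\le C\ep^2$, we have $\delta\nabla\vp_\ep*\mu_\ep=\cO(\ep)$. Thus $\nabla p_\ep$ also has the expansion \eqref{gradw}.

\emph{Step 4: The velocity.} Let $\Phi_\ep(x)=\Phi\big(x+\ep\alpha\omega^{-1}\sin(\omega x_1/\ep)e_1\big)$, and define
\[
J_\ep=\partial_2\Phi_\ep\,e_1-\partial_1\Phi_\ep\,e_2=\partial_2\Phi\,e_1-u\,\partial_1\Phi\,e_2+\cO(\ep).
\]
This field is divergence free and supported in $B_{2R}$. Set $\bar v_\ep=J_\ep/\rho^0_\ep-\nabla p_\ep\in C_c^\infty(\Rd;\Rd)$, where the quotient is zero outside $B_{2R}$. Then $\nabla\cdot(\rho^0_\ep(\nabla p_\ep+\bar v_\ep))=0$. The term $u^{-1}\partial_2\Phi\,e_1$ in $J_\ep/\rho^0_\ep$ cancels the same term in \eqref{gradw}, so
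\[
\bar v_\ep=v+\cO(\ep),\qquad v:=\kappa_0\,\partial_2\Phi\,e_1-\partial_1\Phi\,e_2-\nabla Q.
\]
Let $v_\ep(t,x)=\vartheta(\ep t)\bar v_\ep(x)$, where $\vartheta\in C_c^\infty(\R;[0,1])$ equals $1$ on $[0,1]$. By uniqueness, the solution of \eqref{PDEe} is $\rho_\ep(t)=\rho^0_\ep$ for $t\le1/\ep$.

These data are well-prepared. The velocities are uniformly bounded and uniformly Lipschitz. The densities are uniformly bounded, have uniformly bounded supports, and converge weakly, hence in $W_2$, to $\rho^0$. Finally, $\F_\ep(\rho^0_\ep)=\frac\delta2(\|\mu_\ep\|_2^2+\|\vp_\ep*w\|_2^2)\to0$.

\emph{Step 5: The limit is not a solution.} Suppose that the constant curve $\rho^0$ solves \eqref{PDE}. Then $\zeta=f^*(p)=p_+$ vanishes where $\rho^0<1$. Since $\rho^0v=v$, we have $\Delta\zeta+\nabla\cdot v=0$. Both $\zeta$ and $v$ have compact support in space, so $\int v\cdot\nabla h=0$ for every harmonic polynomial $h$. But for $h=x_1^3x_2-x_1x_2^3$, integration by parts gives
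\[
\int v\cdot\nabla h=(1-\kappa_0)\int\Phi\,\partial_1\partial_2h=(1-\kappa_0)\int\Psi\,\partial_1^3\partial_2h=6(1-\kappa_0)\ne0 .
\]
This contradiction completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Mollifiers with a Fourier zero}

\begin{lem}\label{exZ}
Let $\vp_0\in C_c^\infty(\Rd)$ be a radial probability density whose Fourier transform takes a negative value, such as a close approximation of the uniform density on a ball. Then $\vp_0$ is a $C^2$ limit of radial mollifiers satisfying Assumptions M and Z. These are radially decreasing if $\vp_0$ is.
\end{lem}

\begin{proof}
Let $\psi=(d+3)\int_0^1(\eta_h*\eta_h)\,h^{d+2}dh$. The integral converges in $C^2$, and $\psi$ is a radially decreasing probability density with compact support. Moreover,
\[
\hat\psi(k)=(d+3)\int_0^1\hat\eta(hk)^2h^{d+2}dh\ge C^{-1}(1+|k|)^{-d-3}.
\]
By Sard's theorem, there are arbitrarily small regular values $t>0$ of $s\mapsto-\hat\vp_0(se_1)/\hat\psi(se_1)$. For such $t$, let $\vp=(\vp_0+t\psi)/(1+t)$. The corresponding function $\phi$ changes sign and has only simple zeros, so $\omega$ exists and every $c_n$ is nonzero. Since $\hat\vp_0$ decays rapidly, $\phi(s)\ge C_t^{-1}s^{-d-3}$ for large $s$. This gives the required lower bound on $|c_n|$.
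\end{proof}

\subsection{Particle data}

\begin{proof}[Proof of Theorem \ref{part}]
In this proof $\mu,\cG,\cD$, and so on are computed from $\hat\rho_\ep$. Note that $N\ep^d\delta/\Lambda_\ep\to\infty$ also holds in case (ii).

\emph{Step 1: Initial data.} At $t=0$ we have $\E\mu=\vp_\ep*\rho^0_\ep$ and $\int\operatorname{Var}\mu(x)\,dx\le\|\vp_\ep\|_2^2/N$. Since $f_\ep''\le2/\delta$,
\[
\E\,\F_\ep(\hat\rho_\ep(0))\le\F_\ep(\rho^0_\ep)+\frac C{N\ep^d\delta}.
\]
By Lemma \ref{energy}, $\E\sup_{[0,T]}\cG\le C$. Coupling the $X_i(0)$ optimally with independent samples from $\rho^0$, we see from the law of large numbers that $W_1(\hat\rho_\ep(0),\rho^0)\to0$ in probability.

\emph{Step 2: Entropy.} The vector $X=(X_1,\dots,X_N)$ solves $\dot X=b(t,X)$ for a bounded, Lipschitz field $b$ on $\R^{dN}$. Since $\nabla_{X_i}\mu(x)=N^{-1}\nabla\vp_\ep(X_i-x)$, we have for a.e.\ $X$
\begin{align*}
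-\frac1N\nabla_X\cdot b&=\int(\Delta p+\nabla\cdot v_\ep)\,d\hat\rho_\ep+\frac1{N^2}\sum_{i=1}^N\int f_\ep''(\mu(x))|\nabla\vp_\ep(X_i-x)|^2dx\\
&\le-\cD+\nu[v_\ep]\,\cG+\frac C{N\ep^{d+2}\delta}.
\end{align*}
The law $F_t$ of $X(t)$ has a bounded, compactly supported density. Liouville's formula gives $\cS(F_t)=N\cS(\rho^0_\ep)-\int_0^t\E\,\nabla_X\cdot b$. Let $\gamma$ be the standard Gaussian on $\Rd$, and let $\KL$ denote relative entropy. Then
\[
\mathcal H(t):=\frac1N\KL(F_t\,|\,\gamma^{\otimes N})=\frac1N\cS(F_t)+\frac12\E M_2(\hat\rho_\ep(t))+\frac d2\log(2\pi)
\]
is nonnegative. We conclude that
\begin{equation}\label{Nent}
\sup_{[0,T]}\mathcal H+\E\int_0^T\cD\le C\Big(1+\frac1{N\ep^{d+2}\delta}\Big).
\end{equation}
In particular, $\ep^2\Lambda_\ep\,\E\int_0^T\cD\to0$.

\emph{Step 3: Uniform integrability.} In case (i), $f_\ep\ge{}^1f$ and ${}^1f$ is superlinear. A bound on $\cG$ therefore makes $\mu$ uniformly integrable.

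In case (ii), \eqref{Nent} gives $\mathcal H\le C$. Divide the cube of side $\ep\lfloor N^{1/d}\rfloor$ centered at the origin into cubes $S_1,\dots,S_J$ of side $\ep$, so that $J\le N$. Let $S_0$ be its complement, and define
\[
\bar\rho=\sum_{j=0}^J\frac{\hat\rho_\ep(S_j)}{\gamma(S_j)}1_{S_j}\gamma .
\]
There are $\binom{N+J}{J}\le4^N$ possible values of $\bar\rho$. By the multinomial formula, each has probability at most $e^{-N\KL(\bar\rho|\gamma)}$ under $\gamma^{\otimes N}$. Hence $\int e^{N\KL(\bar\rho|\gamma)}d\gamma^{\otimes N}\le4^N$, and the variational formula for relative entropy gives
\[
\E\KL(\bar\rho(t)\,|\,\gamma)\le\mathcal H(t)+\log4\le C.
\]
Let $\psi(z)=(1+|z|)^{-r}$. If $y$ and $y'$ lie in the same small cube, then $\vp_\ep(x-y)\le C\psi_\ep(x-y')$. Therefore
\[
\mu\le C\psi_\ep*\bar\rho+\vp_\ep*(1_{S_0}\hat\rho_\ep).
\]
The last term has mass at most $C\cG\,(N\ep^d)^{-2/d}$. So $\mu$ is uniformly integrable on $\Omega_T$ along any sequence of realizations, with $\ep\to0$, for which $\cG(0)$ and $\int_0^T\KL(\bar\rho|\gamma)$ are bounded.

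\emph{Step 4: Conclusion.} Suppose the theorem fails. Then there are $\kappa>0$ and $\ep_n\to0$ such that the distance in the statement exceeds $\kappa$ with probability at least $\kappa$. By Steps 1--3 and Markov's inequality, we can choose one realization $\rho_n$ from each of these events so that $\cG_n(0)$ is bounded, $\{\mu_n\}$ is uniformly integrable, $\rho_n(0)\to\rho^0$ in $W_1$, and $\ep_n^2\Lambda_{\ep_n}\int_0^T\cD_n\to0$.

By Lemma \ref{energy}, a subsequence converges in $W_1$, uniformly on $[0,T]$, to a curve $\rho$. By \eqref{s1}, $\int_0^T\sigma_n\to0$. The hypothesis on $v_\ep$ makes $v(t,\cdot)$ continuous for a.e.\ $t$ and gives $v_n\rho_n\to v\rho$ in distributions. By Proposition \ref{crit}, $\rho$ solves \eqref{PDE} on $[0,T]$. This contradicts the choice of $\rho_n$.
\end{proof}

\end{document}
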